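\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\kk{{\mathbf k}}
\def\ord{\operatorname{ord}}
\def\spn{\operatorname{span}}
\def\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Powers of braids and the Kauffman polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Kauffman polynomial of one link, the closure of a fixed power, determines the conjugacy class of any braid on $n$ strands up to finitely many possibilities.
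The reason is a linear upper bound for the crossing number in terms of the span of the polynomial, valid for closures of pure braids which are high powers modulo the center.
No infinite family of such links has a common Kauffman polynomial.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A link polynomial can take the same value infinitely often.
Kanenobu~\cite{kanenobu} found infinitely many knots with the same HOMFLY-PT polynomial, and thus with the same Jones and Alexander polynomials.
Whether this can happen for the two-variable Kauffman polynomial $F$ is an open problem, see~\cite[Problem 1.91]{kirby}.
A related question of Stoimenow asks whether $F$ takes only finitely many values of given span~\cite[Section 1]{ohtsuki}.

Finiteness holds on any class of links for which the span bounds the crossing number from above.
Such bounds usually come from a special diagram, for instance an alternating or adequate one, in which the extreme terms of the polynomial cannot cancel~\cite{thistlethwaite}.
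Here we obtain one from symmetry, with no condition on the signs of the crossings.
This answers both questions for closures of pure braids of large period, and yields a finite-to-one conjugacy invariant for all braids.
We do not settle them for arbitrary links, and our class of links contains no knots.

\subsection*{Prelude: two strands}

We use the Dubrovnik form of the Kauffman polynomial~\cite{kauffman}.
Put $z=q-q^{-1}$.
The invariant $D$ of framed links satisfies
\[
D(L_+)-D(L_-)=z\left(D(L_0)-D(L_\infty)\right),
\]
is multiplied by $a$ under a positive curl, and takes the value $\delta=1+(a-a^{-1})/z$ on the unknot.
For an oriented diagram of writhe $w$ one sets $F=a^{-w}\delta^{-1}D$.
We write $\spn f$ for the difference between the largest and the smallest exponent of $a$ in $f$.

For the closure of $\sigma_1^k\in B_2$ one has
\[
D\big(\widehat{\sigma_1^k}\big)=Q_{(2)}\,q^k+Q_{(1,1)}\,(-q)^{-k}+a^{-k},
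\]
where $Q_{(2)}$ and $Q_{(1,1)}$ do not depend on $k$.
Thus $D$ is a weighted sum of $k$-th powers, and the last term makes its span grow linearly in $k$.

A formula of the same shape holds for the powers of any $\beta\in B_n$.
The bases are then algebraic functions of $a$, namely the eigenvalues of $\beta$ in the Birman--Murakami--Wenzl algebra.
To draw a conclusion which is uniform in $\beta$ we need two facts.
First, the orders of the zeros and poles of these functions control the length of a shortest conjugate of $\beta$.
Second, once $k$ exceeds a threshold which depends only on $n$, their powers cannot add up to a Laurent polynomial of small span.

\subsection*{Main result}

Fix $n\geq 2$ and let $\Delta\in B_n$ be the half-twist.
For $\beta\in B_n$ let $\ell(\beta)$ be the least length of a word in $\sigma_1^{\pm1},\ldots,\sigma_{n-1}^{\pm1}$ which represents a conjugate of $\beta$.
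This is an upper bound for the crossing number of the closure $\widehat\beta$.

\begin{theorem}\label{thm_main}
There are positive integers $k_n$ and $C_n$, depending only on $n$, with the following property.
If $\gamma\in B_n$ is a pure braid of the form $\gamma=\beta^k\Delta^{2m}$ with $\beta\in B_n$, $m\in\ZZ$ and $k\geq k_n$, then
\[
\ell(\gamma)\leq C_n\left(1+\spn F(\widehat\gamma)\right).
\]
\end{theorem}

Let $\mathcal P_n$ be the set of closures of the braids $\gamma$ in the theorem.

\begin{coro}\label{cor_links}
For every $s$, only finitely many links in $\mathcal P_n$ have $\spn F\leq s$.
Only finitely many links in $\bigcup_n\mathcal P_n$ have a given Kauffman polynomial.
\end{coro}

\begin{coro}\label{cor_braids}
Let $\kappa=n!\,k_n$.
The map $\beta\mapsto F\big(\widehat{\beta^{\kappa}}\big)$ is finite-to-one on the set of all conjugacy classes of $B_n$.
\end{coro}

The analog of Corollary~\ref{cor_braids} for the Alexander polynomial is false for $n\geq5$, since the Burau representation has a kernel~\cite{bigelow99}.
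The analog for the HOMFLY-PT polynomial would imply that $B_n$ embeds into its Iwahori--Hecke algebra, which to our knowledge is open for $n\geq 5$.

The first of the two facts mentioned above has an exact form.
The characteristic polynomial of $\beta$ in the Lawrence--Krammer--Bigelow representation determines the infimum and supremum of the super summit set of $\beta$, and hence the conjugacy class up to finite ambiguity (Theorem~\ref{thm_summit}).
This rests on Krammer's theorem~\cite{krammer} that the \emph{entries} of the matrix determine the Garside length of the braid itself.
The second fact comes from the theorem on vanishing sums in function fields of Brownawell--Masser~\cite{bm} and Voloch~\cite{voloch}, a standard tool for power sums.
Its non-degeneracy hypothesis holds here because the weights in Wenzl's formula~\cite{wenzl} for $D$ are deformations of positive integers.

Among earlier results, the closest we know are the finiteness theorems for closed $3$-braids in work of Stoimenow~\cite{stoimenow}, and the study of link polynomials under repeated twisting of a fixed diagram by Champanerkar--Kofman~\cite{ck} and Silver--Stoimenow--Williams~\cite{ssw}.
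In Theorem~\ref{thm_main} the number of strands is arbitrary and the constants do not depend on the braid which is repeated.

\subsection*{Outline}

In Section~\ref{sec_conj} we compare $\ell(\beta)$ with the Newton polygons of a characteristic polynomial.
Section~\ref{sec_sum} writes the Kauffman polynomial as a sum over eigenvalues and shows that for a pure braid no part of this sum vanishes.
The main theorem and its corollaries are proved in Section~\ref{sec_proof}.
Appendix~\ref{sec_app} collects what we need about function fields.

\section{Conjugacy classes and eigenvalues}
\label{sec_conj}

This section deals with the Lawrence--Krammer--Bigelow representation.
Subsection~\ref{subsec_garside} recalls the Garside order and Krammer's theorem.
In Subsection~\ref{subsec_slopes} we pass from braids to conjugacy classes.

\subsection{The Garside order}
\label{subsec_garside}

Let $B_n^+$ be the monoid of positive braids, and write $x\preceq y$ if $x^{-1}y\in B_n^+$.
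This order makes $B_n$ a lattice, and its intervals are finite~\cite{garside,epstein}.
Left multiplication by any braid and right multiplication by $\Delta$ are lattice automorphisms.
Put
\[
\inf x:=\max\{r\mid \Delta^r\preceq x\},\qquad \sup x:=\min\{s\mid x\preceq\Delta^s\}.
\]
Let $\inf_s\beta$ be the largest value of $\inf$, and $\sup_s\beta$ the smallest value of $\sup$, on the conjugacy class of $\beta$.
The length of $\Delta$ is $N:=n(n-1)/2$.
If $\Delta^r\preceq x\preceq\Delta^s$, then $\Delta^{-r}x$ is positive of length at most $N(s-r)$, so
\begin{equation}\label{length_bound}
\ell(x)\leq N\left(|r|+s-r\right).
\end{equation}

Let $\rho:B_n\to GL_N(\ZZ[p^{\pm1},t^{\pm1}])$ be the Lawrence--Krammer--Bigelow representation in the basis of~\cite{krammer}.
We write $p$ for the variable called $q$ there.
For a non-zero Laurent polynomial or matrix, $\ord$ and $\deg$ denote the least and greatest exponent of $t$ which occurs.

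\begin{prop}[Krammer]\label{prop_krammer}
For every $x\in B_n$ we have $\ord\rho(x)=\inf x$ and $\deg\rho(x)=\sup x$.
Moreover $\rho(\Delta^2)$ is the scalar $t^2p^{2n}$.
\end{prop}

For $\inf x=0$ this is~\cite[Theorem C(b)]{krammer}.
The general case and the last assertion follow from the formula $\Delta\, x_{n+1-j,n+1-i}=tp^{i+j-1}x_{ij}$ for the action on basis vectors, see~\cite[Section 3]{krammer}.

\subsection{Slopes}
\label{subsec_slopes}

Write $\det(X-\rho(\beta))=X^N+c_1X^{N-1}+\ldots+c_N$ and define
\[
s_-(\beta):=\min_{c_j\neq0}\frac{\ord c_j}{j},\qquad
s_+(\beta):=\max_{c_j\neq0}\frac{\deg c_j}{j},\qquad
\|\beta\|:=\max\left(|s_-(\beta)|,|s_+(\beta)|\right).
\]
The index $j=N$ shows that $s_-\leq s_+$.
Extend the valuations $\ord$ and $-\deg$ to an algebraic closure of $\QQ(p,t)$.
By the theory of the Newton polygon, $s_-(\beta)$ is the least order and $s_+(\beta)$ the greatest degree of an eigenvalue of $\rho(\beta)$.
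Hence
\begin{equation}\label{slopes_power}
s_\pm\left(\beta^k\Delta^{2m}\right)=k\,s_\pm(\beta)+2m\qquad\text{for }k\geq1,\ m\in\ZZ.
\end{equation}

\begin{theorem}\label{thm_summit}
Let $\beta\in B_n$, $r=\lfloor s_-(\beta)\rfloor$ and $s=\lceil s_+(\beta)\rceil$.
Then $\inf_s\beta=r$ and $\sup_s\beta=s$, and $\beta$ has a conjugate $x$ with $\Delta^r\preceq x\preceq\Delta^s$.
In particular
\begin{equation}\label{length_norm}
\ell(\beta)\leq 3N\left(\|\beta\|+1\right),
\end{equation}
and only finitely many conjugacy classes have a given characteristic polynomial under $\rho$.
\end{theorem}

\begin{proof}
The characteristic polynomial of $t^{-r}\rho(\beta)$ is monic and involves no negative powers of $t$.
That of $t^{-s}\rho(\beta)$ is monic and involves no positive powers of $t$.
By the Cayley--Hamilton theorem there is an integer $c\geq 0$, depending on $\beta$, with $\ord\rho(\beta^j)\geq rj-c$ and $\deg\rho(\beta^j)\leq sj+c$ for all $j\geq0$.
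By Proposition~\ref{prop_krammer} this means
\begin{equation}\label{orbit_bounded}
\Delta^{-c}\preceq\beta^j\Delta^{-rj},\qquad \beta^j\Delta^{-sj}\preceq\Delta^c\qquad (j\geq0).
\end{equation}

The joins of the first few elements $\beta^j\Delta^{-sj}$ form an increasing sequence in the finite interval $[1,\Delta^c]$.
So the join $g$ of all these elements exists.
The lattice automorphism $y\mapsto\beta y\Delta^{-s}$ takes $g$ to the join over $j\geq1$.
Thus $\beta g\Delta^{-s}\preceq g$, that is, $g^{-1}\beta g\preceq\Delta^s$.
Replacing $\beta$ by this conjugate, and $c$ by the corresponding constant, we may assume $\beta\preceq\Delta^s$.

In the same way, the elements $y_j:=\beta^j\Delta^{-rj}$, $j\geq0$, have a meet $h$, and $h\preceq\beta h\Delta^{-r}$.
Also
\[
\beta y_j=\beta^j\beta\Delta^{-rj}\preceq\beta^j\Delta^s\Delta^{-rj}=y_j\Delta^s
\]
for every $j$, and taking meets gives $\beta h\preceq h\Delta^s$.
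So $x:=h^{-1}\beta h$ satisfies $\Delta^r\preceq x\preceq\Delta^s$.

Conversely, let $y$ be any conjugate of $\beta$.
By Proposition~\ref{prop_krammer} each non-zero $c_j$ has $\ord c_j\geq j\inf y$ and $\deg c_j\leq j\sup y$.
Hence $\inf y\leq r$ and $\sup y\geq s$.
Finally, \eqref{length_norm} follows from \eqref{length_bound}, because $|r|,|s|\leq\|\beta\|+1$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop_krammer}, $s_-(\beta)$ and $s_+(\beta)$ are the limits of $\inf(\beta^j)/j$ and $\sup(\beta^j)/j$.
That $\inf_s$ and $\sup_s$ are obtained by rounding these limits is due to E.-K.~Lee and S.-J.~Lee~\cite{leelee}, for all Garside groups.
We have included an argument to keep the text self-contained.
\end{remark}

\section{The Kauffman polynomial as a sum over eigenvalues}
\label{sec_sum}

The first subsection lists the results about the Birman--Murakami--Wenzl algebra which we use.
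The second contains the only step in which purity of the braid plays a role.

\subsection{The Birman--Murakami--Wenzl algebra}
\label{subsec_bmw}

Let $K:=\CC(q,a)$, and let $\Lambda\subset K$ be the subring $\CC[q^{\pm1},a^{\pm1},\delta]$.
The algebra $A_n$ of Birman--Wenzl~\cite{bw} and Murakami~\cite{murakami} can be defined as the $\Lambda$-algebra of framed $(n,n)$-tangles modulo the skein relations of $D$.
Braids are invertible elements of it, and
\begin{equation}\label{bmw_relation}
\sigma_i-\sigma_i^{-1}=z(1-e_i),
\end{equation}
where $e_i$ consists of a cup and a cap.
We need the following facts.

\begin{enumerate}[(A)]
\item\label{fact_free}
$A_n$ is a free $\Lambda$-module of finite rank~\cite{mw}.
\item\label{fact_trace}
$A_n\otimes_\Lambda K$ is a product of matrix algebras over $K$.
Its irreducible representations $\pi_\lambda$ are indexed by the partitions $\lambda$ of $n,n-2,n-4,\ldots$, and there are $Q_\lambda\in\QQ(q)[a^{\pm1}]$ such that
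\begin{equation}\label{wenzl_formula}
D(\widehat\gamma)=\sum_\lambda Q_\lambda\tr\pi_\lambda(\gamma)
\end{equation}
for all $\gamma\in B_n$, with the blackboard framing on $\widehat\gamma$~\cite{wenzl}.
\item\label{fact_dim}
For all sufficiently large integers $l$, the substitution $a=q^{2l}$ turns $Q_\lambda$ into the quantum dimension of the irreducible $\mathfrak{so}_{2l+1}$-module of highest weight $\lambda$~\cite{wenzl}.
This is a Laurent polynomial in $q$ whose value at $q=1$ is a positive integer.
\item\label{fact_zinno}
After the substitution $p=q^{-2}$, $t=q^3a^{-1}$, the representation $\sigma_i\mapsto q\rho(\sigma_i)$ is one of the $\pi_\lambda$~\cite{zinno}.
Another one is the character $\sigma_i\mapsto q$, whose weight in \eqref{wenzl_formula} we denote by $Q_0$.
\end{enumerate}

Fix an algebraic closure $\overline K$ of $K$, and let $\kk\subset\overline K$ be the algebraic closure of $\CC(q)$.
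Then $\overline K$ is also an algebraic closure of $\kk(a)$.
By the \textbf{eigenvalues} of a braid $\gamma$ we mean the list $\mu_1,\ldots,\mu_M\in\overline K$ of the eigenvalues of all $\pi_\lambda(\gamma)$, with multiplicities.
Here $M=\sum_\lambda\dim\pi_\lambda\geq3$.
Put $\omega_i:=Q_\lambda$ if $\mu_i$ comes from $\pi_\lambda$, so that \eqref{wenzl_formula} reads
\begin{equation}\label{eigen_sum}
D(\widehat\gamma)=\omega_1\mu_1+\ldots+\omega_M\mu_M.
\end{equation}

Let $f_\gamma\in\Lambda[X]$ be the characteristic polynomial of left multiplication by $\gamma$ on $A_n$.
By \ref{fact_trace} its roots are the $\mu_i$.
Thus $\mu_i$ is integral over $\Lambda\subset\kk[a^{\pm1}]$.
The same holds for $\mu_i^{-1}$, which is an eigenvalue of $\gamma^{-1}$.
So, as an algebraic function of $a$, an eigenvalue has zeros and poles only over $a=0$ and $a=\infty$.

\subsection{Pure braids}
\label{subsec_pure}

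\begin{lemma}\label{lem_nondegenerate}
If $\gamma$ is a pure braid, then $\sum_{i\in I}\omega_i\mu_i\neq0$ for every non-empty $I\subseteq\{1,\ldots,M\}$.
\end{lemma}

\begin{proof}
Choose $l$ as in \ref{fact_dim}.
Let $\mathcal O\subset K$ be the ring of rational functions whose restriction to the curve $a=q^{2l}$ is defined and is regular at $q=1$.
Let $\phi:\mathcal O\to\CC$ be the evaluation of this restriction at $q=1$.
The ring $\mathcal O$ contains $\Lambda$ and all $Q_\lambda$, and
\[
\phi(q)=\phi(a)=1,\qquad\phi(\delta)=2l+1,\qquad\phi(Q_\lambda)>0.
\]
Since $\CC$ is algebraically closed, $\phi$ extends to the integral closure of $\mathcal O$ in $\overline K$.
This ring contains the $\mu_i$.

We have $\phi(z)=0$.
By \eqref{bmw_relation} it follows that $\sigma_i^2=1$ in $A_n\otimes_\phi\CC$, so that every pure braid is equal to $1$ in this algebra.
Therefore $\phi(f_\gamma)$ is a power of $X-1$, and $\phi(\mu_i)=1$ for all $i$.
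Thus $\phi$ takes the given sum to $\sum_{i\in I}\phi(\omega_i)>0$.
\end{proof}

\section{The span of the Kauffman polynomial}
\label{sec_proof}

For a braid $\gamma$ let $E_\gamma\subset\overline K$ be the field generated over $\kk(a)$ by its eigenvalues.
It is the function field of a curve covering the $a$-line.
Let $b(\gamma)$ be the number of branch points of this cover other than $0$ and $\infty$.
We show in Subsection~\ref{subsec_branch} that $b$ is small for a high power, and in Subsection~\ref{subsec_inequality} that a long pure braid has large $b$ or large span.
Subsection~\ref{subsec_conclusion} combines the two statements.
The symbols $K_1,K_2,\ldots$ denote positive constants which depend only on $n$.

\subsection{Branch points}
\label{subsec_branch}

\begin{lemma}\label{lem_branch}
There is a constant $K_1$ such that $b\left(\beta^k\Delta^{2m}\right)\leq K_1\,\ell(\beta)$ for all $\beta\in B_n$ and $k,m\in\ZZ$.
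\end{lemma}

\begin{proof}
By \eqref{bmw_relation} the braids generate $A_n\otimes_\Lambda K$.
So $\Delta^2$ is central in this algebra, and $\pi_\lambda(\Delta^2)$ is a scalar in $K$.
The eigenvalues of $\beta^k\Delta^{2m}$ therefore lie in $E_\beta$, and it suffices to bound $b(\beta)$.
We may assume that $\beta$ is a word of length $\ell(\beta)$.

Fix a basis of $A_n$ and a number $c$ which bounds the absolute values of the exponents of $a$ in the matrices of left multiplication by the $\sigma_i^{\pm1}$.
The exponents in the matrix of $\beta$ are then bounded by $c\,\ell(\beta)$.
Hence $v(\mu)\geq-c\,\ell(\beta)$ for every eigenvalue $\mu$ of $\beta$, if $v$ is any extension to $\overline K$ of the order of vanishing at $a=0$ or at $a=\infty$.

Let $g$ be the monic polynomial whose roots are the distinct eigenvalues of $\beta$, each taken once.
Its coefficients lie in $\kk(a)$ and are integral over $\kk[a^{\pm1}]$, so they lie in $\kk[a^{\pm1}]$.
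The discriminant of $g$ is a non-zero Laurent polynomial in $a$.
Up to sign it is a product of at most $M^2$ differences of eigenvalues, so its span is at most $2cM^2\ell(\beta)$.
The splitting field $E_\beta$ of $g$ is unramified at every $a\neq0,\infty$ where the discriminant does not vanish.
We can thus take $K_1=2cM^2$.
\end{proof}

\subsection{An inequality for all pure braids}
\label{subsec_inequality}

\begin{prop}\label{prop_inequality}
There is a constant $K_2$ such that every pure braid $\gamma\in B_n$ satisfies
\[
\|\gamma\|\leq K_2\left(1+b(\gamma)+\spn F(\widehat\gamma)\right).
\]
\end{prop}

\begin{proof}
Write $D:=D(\widehat\gamma)$.
By \eqref{eigen_sum} we have the relation
\begin{equation}\label{unit_equation}
\omega_1\mu_1+\ldots+\omega_M\mu_M-D=0
\end{equation}
in $E_\gamma$.
No non-empty proper subsum of it vanishes.
Indeed, if one did, then so would the complementary subsum, and one of the two does not contain $D$.
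This contradicts Lemma~\ref{lem_nondegenerate}.
In particular all $M+1$ terms are non-zero.

Let $\Sigma\subset\PP^1(\kk)$ consist of $0$, $\infty$, the branch points of $E_\gamma$, the zeros of $D$, and the zeros of the $Q_\lambda$.
All zeros and poles of the terms of \eqref{unit_equation} lie over $\Sigma$.
Since $\spn D=\spn F(\widehat\gamma)+2$, we have
\[
|\Sigma|\leq K_3+b(\gamma)+\spn F(\widehat\gamma).
\]
By \ref{fact_zinno}, one term of \eqref{unit_equation} is $Q_0q^w$, where $w$ is the exponent sum of $\gamma$.
Note that $q^w\in\kk$ is a constant.
Let $h$ be the height over $\kk(a)$, as defined in the appendix.
Proposition~\ref{prop_bm} gives
\[
h\left(\omega_i\mu_i/Q_0\right)\leq\tbinom M2\,|\Sigma|
\]
for every $i$.
The functions $\omega_i/Q_0$ belong to a finite set which depends only on $n$, so
\begin{equation}\label{height_upper}
h(\mu_i)\leq\tbinom M2\,|\Sigma|+K_4.
\end{equation}

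By \ref{fact_zinno} again, the $\mu_i$ include the eigenvalues of $q^w\rho(\gamma)$, which have degree at most $N$ over $\kk(a)$.
Since $t=q^3a^{-1}$, the valuations $\ord$ and $-\deg$ of Section~\ref{sec_conj} become the orders of vanishing at $a=\infty$ and $a=0$.
So there are such an eigenvalue $\mu$ and an extension $v$ of one of these two valuations with $|v(\mu)|=\|\gamma\|$.
Lemma~\ref{lem_height_lower} gives $\|\gamma\|\leq Nh(\mu)$, and the claim follows from \eqref{height_upper}.
\end{proof}

\subsection{Conclusion}
\label{subsec_conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\gamma=\beta^k\Delta^{2m}$ be pure, with $k\geq1$.
Replacing $(\beta,m)$ by $(\beta\Delta^{2j},m-jk)$ does not change $\gamma$.
By \eqref{slopes_power} we may therefore assume $0\leq s_-(\beta)<2$.
Then
\[
\|\beta\|=s_+(\beta)=s_-(\beta)+\frac{s_+(\gamma)-s_-(\gamma)}{k}\leq2+\frac{2\|\gamma\|}{k}.
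\]
Lemma~\ref{lem_branch} and \eqref{length_norm} give
\[
b(\gamma)\leq K_1\,\ell(\beta)\leq3NK_1\left(3+\frac{2\|\gamma\|}{k}\right).
\]
Inserting this into Proposition~\ref{prop_inequality} we obtain
\[
\|\gamma\|\leq K_5\left(1+\spn F(\widehat\gamma)+\frac{\|\gamma\|}{k}\right).
\]
Let $k_n:=\lceil2K_5\rceil$.
For $k\geq k_n$ the last term contributes at most $\|\gamma\|/2$, and hence
\begin{equation}\label{norm_span}
\|\gamma\|\leq2K_5\left(1+\spn F(\widehat\gamma)\right).
\end{equation}
Now apply \eqref{length_norm} to $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_links}]
The first statement holds because $B_n$ has finitely many elements of bounded length.
For the second, recall that the lowest power of $z$ in the Kauffman polynomial of a link with $n$ components is $z^{1-n}$.
Links in $\mathcal P_n$ have $n$ components, so the polynomial determines $n$.
\end{proof}

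\begin{proof}[Proof of Corollary~\ref{cor_braids}]
The braid $\gamma=\beta^\kappa$ is pure, and $\|\gamma\|=\kappa\|\beta\|$ by \eqref{slopes_power}.
By \eqref{norm_span} and \eqref{length_norm}, the span of $F(\widehat\gamma)$ gives an upper bound for $\ell(\beta)$.
\end{proof}

\begin{remark}
For every link, $\spn F+2$ is a lower bound for the arc index~\cite{mb}.
The arc index of a link with $n$ components is at most its crossing number plus $2n$, by~\cite{bp} applied to the non-split parts.
So on $\mathcal P_n$ the crossing number, the arc index and $\spn F$ agree up to multiplicative and additive constants depending only on $n$.
\end{remark}

\appendix

\section{Heights in function fields}
\label{sec_app}

In this section $\kk$ is any algebraically closed field of characteristic zero.
Let $E$ be a finite extension of $\kk(a)$.
For $u\in E^\times$ let $\deg_Eu$ be the number of zeros of $u$, counted with multiplicity, on the smooth projective curve with function field $E$.
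It is also the number of poles.
The \textbf{height}
\[
h(u):=\frac{\deg_Eu}{[E:\kk(a)]}
\]
does not depend on the choice of $E$ containing $u$.
It vanishes on $\kk^\times$ and satisfies $h(u^{-1})=h(u)$ and $h(uu')\leq h(u)+h(u')$.

\begin{lemma}\label{lem_height_lower}
Let $u\neq0$ have degree at most $N$ over $\kk(a)$, and let $v$ be an extension to $\kk(a,u)$ of the order of vanishing at a point of $\PP^1(\kk)$.
Then $|v(u)|\leq Nh(u)$.
\end{lemma}

\begin{proof}
The valuation $v$ corresponds to a point on the curve of $E=\kk(a,u)$, with some ramification index $e\geq1$.
The order of $u$ at this point is $e\,v(u)$.
Hence $|v(u)|\leq\deg_Eu\leq Nh(u)$.
\end{proof}

We use the theorem of Brownawell--Masser~\cite{bm} in the following slightly weakened form; see also Voloch~\cite{voloch}.
Let $E$ have genus $g$, and let $S$ be a finite set of points on its curve.
Suppose that $u_0,\ldots,u_M\in E^\times$, $M\geq2$, have no zeros or poles outside $S$, that $u_0+\ldots+u_M=0$, and that no non-empty proper subsum vanishes.
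Then
\begin{equation}\label{bm_inequality}
\deg_E(u_i/u_j)\leq\tbinom M2\left(|S|+2g\right)
\end{equation}
for all $i,j$.

\begin{prop}\label{prop_bm}
Let $\Sigma\subset\PP^1(\kk)$ be a finite set outside which $E/\kk(a)$ is unramified.
Let $u_0,\ldots,u_M$ be as above, with $S$ the preimage of $\Sigma$.
Then $h(u_i/u_j)\leq\binom M2|\Sigma|$ for all $i,j$.
\end{prop}

\begin{proof}
Let $d=[E:\kk(a)]$.
The Riemann--Hurwitz formula gives $2g-2+|S|=d(|\Sigma|-2)$.
Thus $|S|+2g\leq d|\Sigma|$, and we divide \eqref{bm_inequality} by $d$.
\end{proof}

\begin{thebibliography}{ECH+92}

\bibitem[Big99]{bigelow99}
S.~Bigelow.
\newblock The Burau representation is not faithful for $n=5$.
\newblock {\em Geom. Topol.}, 3:397--404, 1999.

\bibitem[BM86]{bm}
W.~D. Brownawell and D.~W. Masser.
\newblock Vanishing sums in function fields.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 100:427--434, 1986.

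\bibitem[BP00]{bp}
Y.~Bae and C.-Y. Park.
\newblock An upper bound of arc index of links.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 129:491--500, 2000.

\bibitem[BW89]{bw}
J.~S. Birman and H.~Wenzl.
\newblock Braids, link polynomials and a new algebra.
\newblock {\em Trans. Amer. Math. Soc.}, 313:249--273, 1989.

\bibitem[CK05]{ck}
A.~Champanerkar and I.~Kofman.
\newblock On the Mahler measure of Jones polynomials under twisting.
\newblock {\em Algebr. Geom. Topol.}, 5:1--22, 2005.

\bibitem[ECH+92]{epstein}
D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson, and W.~P. Thurston.
\newblock {\em Word processing in groups}.
\newblock Jones and Bartlett, 1992.

\bibitem[Gar69]{garside}
F.~A. Garside.
\newblock The braid group and other groups.
\newblock {\em Quart. J. Math. Oxford}, 20:235--254, 1969.

\bibitem[Kan86]{kanenobu}
T.~Kanenobu.
\newblock Infinitely many knots with the same polynomial invariant.
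\newblock {\em Proc. Amer. Math. Soc.}, 97:158--162, 1986.

\bibitem[Kau90]{kauffman}
L.~H. Kauffman.
\newblock An invariant of regular isotopy.
\newblock {\em Trans. Amer. Math. Soc.}, 318:417--471, 1990.

\bibitem[Kir97]{kirby}
R.~Kirby, editor.
\newblock Problems in low-dimensional topology.
\newblock In {\em Geometric topology (Athens, GA, 1993)}, pages 35--473. Amer. Math. Soc., 1997.

\bibitem[Kra02]{krammer}
D.~Krammer.
\newblock Braid groups are linear.
\newblock {\em Ann. of Math. (2)}, 155:131--156, 2002.

\bibitem[LL07]{leelee}
E.-K. Lee and S.-J. Lee.
\newblock Translation numbers in a Garside group are rational with uniformly bounded denominators.
\newblock {\em J. Pure Appl. Algebra}, 211:732--743, 2007.

\bibitem[MB98]{mb}
H.~R. Morton and E.~Beltrami.
\newblock Arc index and the Kauffman polynomial.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 123:41--48, 1998.

\bibitem[Mur87]{murakami}
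J.~Murakami.
\newblock The Kauffman polynomial of links and representation theory.
\newblock {\em Osaka J. Math.}, 24:745--758, 1987.

\bibitem[MW]{mw}
H.~R. Morton and A.~J. Wassermann.
\newblock A basis for the Birman--Wenzl algebra.
\newblock arXiv:1012.3116.

\bibitem[Oht02]{ohtsuki}
T.~Ohtsuki, editor.
\newblock Problems on invariants of knots and 3-manifolds.
\newblock {\em Geom. Topol. Monogr.}, 4:377--572, 2002.

\bibitem[SSW06]{ssw}
D.~S. Silver, A.~Stoimenow, and S.~G. Williams.
\newblock Euclidean Mahler measure and twisted links.
\newblock {\em Algebr. Geom. Topol.}, 6:581--602, 2006.

\bibitem[Sto17]{stoimenow}
A.~Stoimenow.
\newblock {\em Properties of closed 3-braids and braid representations of links}.
\newblock SpringerBriefs in Mathematics. Springer, 2017.

\bibitem[Thi88]{thistlethwaite}
M.~B. Thistlethwaite.
\newblock On the Kauffman polynomial of an adequate link.
\newblock {\em Invent. Math.}, 93:285--296, 1988.

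\bibitem[Vol85]{voloch}
J.~F. Voloch.
\newblock Diagonal equations over function fields.
\newblock {\em Bol. Soc. Brasil. Mat.}, 16:29--39, 1985.

\bibitem[Wen90]{wenzl}
H.~Wenzl.
\newblock Quantum groups and subfactors of type B, C, and D.
\newblock {\em Comm. Math. Phys.}, 133:383--432, 1990.

\bibitem[Zin01]{zinno}
M.~G. Zinno.
\newblock On Krammer's representation of the braid group.
\newblock {\em Math. Ann.}, 321:197--211, 2001.

\end{thebibliography}

\end{document}
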